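# Aharonov–Bohm fluxes cannot unbind a curved layer unless it is a Dupin cyclide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet Laplacian in a layer of constant width about an asymptotically conical surface of arbitrary topology, subject to any magnetic field that vanishes inside the layer. We find all cases in which the Aharonov–Bohm effect removes the geometrically induced bound states. For every admissible width and all fluxes the discrete spectrum is non-empty, with exactly two exceptions: the plane, and the parabolic ring cyclides of Dupin threaded by two half-integer fluxes. We also bound the number of eigenvalues from below by an explicit index built from the openings and fluxes of the ends. The trial functions are zero modes of a Dirac operator, counted by the Riemann–Roch theorem.

## 1. Introduction

### 1.1. Motivation and state of the art

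A particle confined by hard walls to a layer about a curved surface typically has bound states. This was discovered by Duclos, Exner and Krejčiřík [DEK] and extended to surfaces with handles and several ends by Carron, Exner and Krejčiřík [CEK]; see also [LR]. Conical layers have infinitely many bound states [ET, DOR, OP]. Magnetic fields act in the opposite direction. In a planar strip, for instance, a local field removes the bound states of a sufficiently mild bend [EK].

Krejčiřík, Lotoreichik and Ourmières-Bonafos [KLO] solved this competition for the layer about a circular cone of half-aperture $\theta$, with a thin solenoid of flux $\omega\in(0,\frac12]$ on the axis. The discrete spectrum is infinite if $2\omega<\cos\theta$ and empty otherwise. Their argument uses rotational symmetry, and their solenoid passes through the layer.

The general question behind that example is which layers can be unbound by magnetic flux. We answer it, for asymptotically conical layers, in the case of the Aharonov–Bohm effect proper: the field is arbitrary outside the layer and zero inside. No symmetry and no thinness are assumed.

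The trial functions of [DEK, CEK] are built from the transverse ground state and are nearly constant along large parts of the surface. A non-integer flux gives them a kinetic energy that cannot be made small. We use instead the components of zero modes of a Dirac operator with a scalar potential.

Operators of this type go back to Callias [Ca]. Tangent potentials serve to bound the width of bands in scalar curvature geometry [CZ, HKKZ], and Lemma 3.1 is a flat-space version of the Weitzenböck formula used there. Counting holomorphic sections to obtain trial functions is familiar from magnetic zero modes [AC] and from minimal surfaces [R]. Dupin cyclides appear in the work of Friedlander [Fl] as fronts of progressive waves. To our knowledge, their role in the binding problem is new.

### 1.2. The Aharonov–Bohm Laplacian on an asymptotically conical layer

Let $\Sigma\subset\mathbb R^3$ be a smooth, connected, non-compact surface without boundary, closed as a subset. Let $\nu$ be a unit normal, $k_1,k_2$ the eigenvalues of $L:=-d\nu$, and $K=k_1k_2$.

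We assume that $\Sigma$ is *asymptotically conical*. This means that outside a compact set it is a disjoint union of ends $E_1,\dots,E_\ell$, with parametrisations $X_j:(R,\infty)\times(\mathbb R/2\pi\lambda_j\mathbb Z)\to E_j$ such that
$$
\big|\partial_r^m\partial_s^n\big(X_j(r,s)-r\gamma_j(s)\big)\big|\le C_{mn}\,r^{1-\delta-m}\qquad(m,n\ge0)\tag{1.1}
$$
for some $\delta\in(0,1]$. Here $\gamma_j$ is a smooth simple closed curve on the unit sphere, parametrised by arc length. We call $\lambda_j$ the *opening* of $E_j$. Planar and catenoidal ends have opening $1$, and a circular cone has opening $\sin\theta$. The compact part of $\Sigma$ is arbitrary. With $\rho:=1+|x|$, condition (1.1) gives
$$
L=O(\rho^{-1}),\qquad \nabla L=O(\rho^{-2}),\qquad K=O(\rho^{-2-\delta}).\tag{1.2}
$$

By scaling we take the width equal to $\pi$. Put $I=(-\frac\pi2,\frac\pi2)$ and
$$
\Omega:=\{x+t\nu(x):x\in\Sigma,\ t\in I\}.
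$$
As usual, we require that $\frac\pi2\sup|k_i|<1$ and that $(x,t)\mapsto x+t\nu(x)$ be injective on $\Sigma\times I$.

Let $A$ be a smooth real $1$-form on $\Omega$ with $dA=0$, and let $\nabla_A=\nabla+iA$.

**Definition 1.1.** $H_A$ is the self-adjoint operator in $L^2(\Omega)$ associated with the closure of the form $\|\nabla_A\psi\|^2$ on $C_0^\infty(\Omega)$. The number of its eigenvalues below $1$, with multiplicity, is denoted by $\mathcal N$.

Up to unitary equivalence, $H_A$ depends only on the *fluxes* $\frac1{2\pi}\oint A$ along closed curves, modulo integers. A gauge transformation removes the $dt$ component of $A$, so we regard $A$ as a closed form on $\Sigma$. Let $\Phi_j$ be the flux along a loop $r=\mathrm{const}$ in $E_j$, oriented as the boundary of the compact part. By Stokes' theorem, $\sum_j\Phi_j=0$.

### 1.3. Main results

**Theorem 1.2.** $\sigma_{\rm ess}(H_A)=[1,\infty)$.

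A *parabolic ring cyclide* is the image of an embedded torus of revolution under an inversion centred at one of its points. It has genus one and a single end, of opening $1$. An example is the stereographic image of the Clifford torus,
$$
x_1^2(x_3+c)+x_2^2(x_3-c)+x_3(x_3^2-c^2)=0 .
$$
After a large enough dilation, every parabolic ring cyclide satisfies our hypotheses. Its closed lines of curvature form two families of circles, the images of the meridians and of the parallels. We call $A$ *half-integer* if its flux along the circles of both families lies in $\frac12+\mathbb Z$.

We say that $(\Sigma,A)$ is *exceptional* if $\Sigma$ is a plane, or if $\Sigma$ is a parabolic ring cyclide and $A$ is half-integer. The following classification is the main result.

**Theorem 1.3.** *The discrete spectrum of $H_A$ is empty if and only if $(\Sigma,A)$ is exceptional.*

For $A=0$, the existence of a bound state in this class follows from [CEK]. Theorem 1.3 shows that it persists for all fluxes through all handles and necks, except for one family of surfaces. On those surfaces the discrete spectrum disappears at exactly one point of the torus of fluxes.

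The second main result is quantitative. Define
$$
\iota_\pm:=\sum_{j=1}^{\ell}\Big\lfloor\frac{1+\lambda_j}{2}\pm\Phi_j\Big\rfloor .
$$

**Theorem 1.4.** *If $(\Sigma,A)$ is not exceptional, then*
$$
\mathcal N\ge\tfrac12\max\{\iota_+,\iota_-\}\qquad\text{and}\qquad\mathcal N\ge\frac\ell4 .
$$

The second bound also uses the following criterion. For $\lambda_j=\sin\theta$ it is the subcritical condition of [KLO].

**Proposition 1.5.** *If $4\operatorname{dist}(\Phi_j,\mathbb Z)^2<1-\lambda_j^2$ for some $j$, then $\mathcal N=\infty$.*

The cone at critical flux satisfies a Hardy inequality [KLO]. The cyclide does not.

**Proposition 1.6.** *Let $\Sigma$ be a parabolic ring cyclide and $A$ half-integer. Then $H_A-W$ has an eigenvalue below $1$ for every non-negative, non-zero $W\in C_0^\infty(\Omega)$.*

We do not treat fields that enter the layer, for which [KLO] shows that the situation is different. We also leave open the cases of closed surfaces and of ends that are not asymptotically conical.

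### 1.4. Structure of the paper

Section 2 proves Theorem 1.2. Section 3 proves Proposition 1.5 and constructs the trial functions. Section 4 analyses the case of equality and completes the remaining proofs. Two geometric lemmas are proved in Appendices A and B.

## 2. Essential spectrum

Identify the parallel surface $\Sigma_t=\{x+t\nu(x)\}$ with $\Sigma$. Its principal curvatures are $k_i/(1-tk_i)$, and its area element is $J\,d\Sigma$ with $J=(1-tk_1)(1-tk_2)$. Put
$$
Q[\psi]:=\|\nabla_A\psi\|^2-\|\psi\|^2,\qquad 
q_S[u]:=\int_S\Big(|\nabla_Au|^2-\tfrac14(k_1-k_2)^2|u|^2\Big),
$$
where the gradient and the curvatures in $q_S$ are those of the surface $S$. One computes
$$
\frac{\partial_t^2J^{1/2}}{J^{1/2}}=-\frac14\Big(\frac{k_1}{1-tk_1}-\frac{k_2}{1-tk_2}\Big)^2 .
$$
With $v=J^{1/2}\psi$, an integration by parts in $t$ therefore gives
$$
Q[\psi]=\int_{\Sigma\times I}\big(|\partial_tv|^2-|v|^2\big)\,d\Sigma\,dt+\int_Iq_{\Sigma_t}[\psi(\cdot,t)]\,dt .\tag{2.1}
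$$
The first integral is non-negative.

By (1.2) and (2.1), $Q[\psi]\ge-CR^{-2}\|\psi\|^2$ when $\psi$ is supported in $\{\rho>R\}$. Persson's characterisation of the essential spectrum yields $\inf\sigma_{\rm ess}(H_A)\ge1$.

Conversely, a cone is locally isometric to the plane. So an end contains discs of radius $n$, with coordinates $y$, over which the metric of $\Omega$ tends to $dy^2+dt^2$ in $C^1$ as $n\to\infty$. Over such a disc $A$ can be gauged away. For $\chi\in C_0^\infty$ of the unit disc and $p\in\mathbb R^2$, the functions $n^{-1}\chi(y/n)e^{ip\cdot y}\cos t$ form a singular sequence for $1+|p|^2$. This proves Theorem 1.2.

By the min-max principle, $\mathcal N$ is thus the supremum of the dimensions of subspaces on which $Q$ is negative definite.

## 3. Discrete spectrum

### 3.1. Narrow ends

We prove Proposition 1.5, dropping the index $j$. Let $\omega=\operatorname{dist}(\Phi,\mathbb Z)$, and let $\kappa$ be the geodesic curvature of $\gamma$ in the sphere. On the end we may take $A=\pm\omega\,ds/\lambda$.

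Insert $v=\zeta(\log r)\cos t$ in (2.1), with real $\zeta\in C_0^\infty(y_0,\infty)$. The first integral vanishes. The cone has metric $dr^2+r^2ds^2$ and principal curvatures $0$ and $\pm\kappa/r$. Hence (1.1) gives
$$
Q[\psi]=\pi^2\lambda\int(\zeta'^2-\mu\zeta^2)+O(e^{-\delta y_0})\int(\zeta'^2+\zeta^2),\qquad 
\mu=\frac{\langle\kappa^2\rangle}{4}-\frac{\omega^2}{\lambda^2},
$$
where $\langle\cdot\rangle$ is the mean over $\gamma$.

Fenchel's theorem says that $\int_\gamma\sqrt{1+\kappa^2}\ge2\pi$. By the Cauchy–Schwarz inequality, $1+\langle\kappa^2\rangle\ge\lambda^{-2}$. Therefore $\mu\ge(1-\lambda^2-4\omega^2)/(4\lambda^2)>0$.

Choose $\zeta$ with $\int\zeta'^2<\mu\int\zeta^2$. Its far translates give infinitely many disjointly supported functions with $Q<0$. $\square$

### 3.2. Reduction to a Dirac operator

From now on functions take values in $\mathbb C^2$, and $Q$ is summed over the two components. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and set
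$$
D:=\sigma\cdot\nabla_A,\qquad\hat\nu:=\sigma\cdot\nu,\qquad P_\pm:=\tfrac12(1\pm\hat\nu),\qquad\psi_\pm:=P_\pm\psi .
$$
On $\Omega$ we have $\nu=\nabla t$.

**Lemma 3.1.** *For $\psi\in C_0^\infty(\Omega;\mathbb C^2)$,*
$$
Q[\psi]=\|(D+\tan t)\psi\|^2-2\int_\Omega\sec^2t\,|\psi_-|^2 .\tag{3.1}
$$

*Proof.* The operator $D$ is skew-symmetric, and $D^2=\nabla_A\cdot\nabla_A$ because $dA=0$. Hence $\|D\psi\|=\|\nabla_A\psi\|$. Pointwise, $2\operatorname{Re}\langle D\psi,\psi\rangle=\operatorname{div}\langle\sigma\psi,\psi\rangle$. Integrating by parts,
$$
\|(D+\tan t)\psi\|^2=\|\nabla_A\psi\|^2+\int_\Omega\big(\tan^2t\,|\psi|^2-\sec^2t\,\langle\hat\nu\psi,\psi\rangle\big).
$$
It remains to use $\langle\hat\nu\psi,\psi\rangle=|\psi|^2-2|\psi_-|^2$. $\square$

So zero modes of $D+\tan t$ have non-positive energy. To find them, we pass to $v=J^{1/2}\psi\in L^2(\Sigma\times I;\mathbb C^2)$.

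The ranges $S_\pm$ of $P_\pm$ are the half-spinor bundles of $\Sigma$. The connection
$$
\widetilde\nabla:=P_+\nabla_AP_++P_-\nabla_AP_-
$$
along $\Sigma$ is the spin connection twisted by $A$; see [B, Fr]. Below, $e_1,e_2$ is an orthonormal tangent frame and a dot denotes $\partial_t$.

**Lemma 3.2.** *We have $J^{1/2}(D+\tan t)J^{-1/2}=T+\mathcal D_t$, where*
$$
T:=\hat\nu\,\partial_t+\tan t,\qquad 
\mathcal D_tw:=J^{1/2}\sum_{i=1}^2(\sigma\cdot e_i)\,\widetilde\nabla_{(1-tL)^{-1}e_i}\big(J^{-1/2}w\big).\tag{3.2}
$$
*Each $\mathcal D_t$ is skew-symmetric on $C_0^\infty(\Sigma;\mathbb C^2)$ and anticommutes with $\hat\nu$. Uniformly in $t\in I$,*
$$
|\mathcal D_tw|\le C\big(|\widetilde\nabla w|+\rho^{-2}|w|\big),\qquad
|\dot{\mathcal D}_tw|\le C\big(\rho^{-1}|\widetilde\nabla w|+\rho^{-2}|w|\big),\tag{3.3}
$$
$$
\|\mathcal D_tw\|^2\ge c\,\|\widetilde\nabla w\|^2-C\|\rho^{-1-\delta/2}w\|^2,\qquad c>0 .\tag{3.4}
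$$

*Proof.* In the coordinates $(x,t)$,
$$
D=\hat\nu\,\partial_t+\sum_i(\sigma\cdot e_i)\nabla_{A,(1-tL)^{-1}e_i}.
$$
Define $\mathcal D_t:=J^{1/2}DJ^{-1/2}-\hat\nu\partial_t$. It contains no $t$-derivative, and it is skew-symmetric because both of its terms are.

Since $\partial_i\nu_j$ is a symmetric matrix,
$$
D\hat\nu+\hat\nu D=2\partial_t+\operatorname{div}\nu=2\partial_t+\dot J/J .
$$
Conjugation by $J^{1/2}$ turns the right-hand side into $2\partial_t$, which is also the anticommutator of $\hat\nu\partial_t$ with $\hat\nu$. Thus $\mathcal D_t$ anticommutes with $\hat\nu$. It therefore equals its part that exchanges $S_+$ and $S_-$, which is (3.2).

The bounds (3.3) follow from (3.2) and (1.2). By (3.2), $J^{-1/2}\mathcal D_tJ^{1/2}$ is the Dirac operator of $\Sigma_t$ twisted by the flat connection $A$. The Lichnerowicz formula [LM, §II.8] gives
$$
\|\mathcal D_tw\|^2=\int_{\Sigma_t}\Big(|\widetilde\nabla(J^{-1/2}w)|^2+\frac{K}{2J}\,|J^{-1/2}w|^2\Big).
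$$
The metrics of the $\Sigma_t$ are uniformly equivalent, so (1.2) implies (3.4). $\square$

### 3.3. Existence of zero modes

An integration by parts in $t$ gives
$$
\|Tv\|^2=\int_{\Sigma\times I}\big(|\partial_tv|^2-|v|^2+2\sec^2t\,|v_-|^2\big)\ \ge\ 2\|v_-\sec t\|^2 .\tag{3.5}
$$
Let $\mathcal H$ be the completion of $C_0^\infty(\Sigma\times I;\mathbb C^2)$ in the norm
$$
\|v\|_{\mathcal H}^2:=\|Tv\|^2+\|\widetilde\nabla v\|^2+\|\rho^{-1-\delta/2}v\|^2 .
$$
It is a space of functions, and its norm controls the $H^1$ norm over compact subsets of $\Sigma$. It contains $f(t)w(x)$ for $f\in H_0^1(I)$ and $w\in C_0^\infty(\Sigma;\mathbb C^2)$.

We deform the operator of Lemma 3.2 to one with separated variables:
$$
B_\tau:=T+\mathcal D_{\tau t}:\ \mathcal H\to L^2(\Sigma\times I;\mathbb C^2),\qquad 0\le\tau\le1 .
$$
By (3.3), the operators $B_\tau$ are bounded and depend norm-continuously on $\tau$.

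**Lemma 3.3.** *Each $B_\tau$ has closed range and finite-dimensional kernel.*

*Proof.* Let $v\in C_0^\infty$. Skew-symmetry on each slice gives $\operatorname{Re}\langle v\tan t,\mathcal D_{\tau t}v\rangle=0$. The operator $\hat\nu\mathcal D_{\tau t}$ is symmetric and exchanges $S_\pm$. Integrating by parts in $t$, we obtain
$$
\|B_\tau v\|^2=\|Tv\|^2+\|\mathcal D_{\tau t}v\|^2-2\tau\operatorname{Re}\langle v_-,\hat\nu\dot{\mathcal D}_{\tau t}v_+\rangle .
$$
By (3.3), the last term has modulus at most $C\|\rho^{-1/2}v_-\|\big(\|\widetilde\nabla v\|+\|\rho^{-3/2}v\|\big)$. Using (3.4) and $\delta\le1$, we get
$$
\|v\|_{\mathcal H}^2\le C\big(\|B_\tau v\|^2+\|\rho^{-1-\delta/2}v\|^2+\|\rho^{-1/2}v_-\|^2\big).\tag{3.6}
$$

We claim that the last two terms are compact with respect to $\|\cdot\|_{\mathcal H}$. Over compact subsets of $\Sigma$ this is Rellich's theorem, so only the tails need attention. For the last term, (3.5) gives $\|v_-\|\le\|v\|_{\mathcal H}$. For the other, apply
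$$
|f(r)|^2\le2|f(R_1)|^2+2\log\frac r{R_1}\int_{R_1}^\infty|f'(y)|^2\,y\,dy
$$
to $f=|v|$ along the rays of each end, with a fixed large $R_1$. Since $|\nabla|v||\le|\widetilde\nabla v|$ along $\Sigma$, this yields $\|\rho^{-1-\delta/4}v\|\le C\|v\|_{\mathcal H}$. Both tails are therefore uniformly small.

An estimate of the form (3.6) with compact remainder implies the assertion. $\square$

Let $\mathcal K_+$ be the space of bounded sections of $S_+$ annihilated by $\mathcal D_0$. Let $\mathcal K_-$ be the space of square-integrable sections of $S_-$ annihilated by $\mathcal D_0$. The next lemma is proved in Appendix A.

**Lemma 3.4.** *Both spaces are finite-dimensional, and $\dim\mathcal K_+-\dim\mathcal K_-=\iota_\epsilon$. The sign $\epsilon\in\{+,-\}$ depends only on orientation conventions.*

**Proposition 3.5.** $\dim\ker B_1\ge\iota_\epsilon$.

*Proof.* The index of a semi-Fredholm operator is constant along norm-continuous paths [K, §IV.5]. By Lemmas 3.3 and 3.4, it suffices to show that
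$$
\dim\ker B_0\ge\dim\mathcal K_+,\qquad\operatorname{codim}\operatorname{ran}B_0\le\dim\mathcal K_- .
$$

*The kernel.* Let $\varphi\in\mathcal K_+$. Since $\Sigma$ has quadratic area growth, there are logarithmic cut-off functions $0\le\zeta_n\le1$ with $\zeta_n\to1$ and $\|\nabla\zeta_n\|_{L^2(\Sigma)}\to0$. The functions $\zeta_n\varphi\cos t$ are annihilated by $T$, and $|\mathcal D_0(\zeta\varphi)|=|\nabla\zeta||\varphi|$ for real $\zeta$. By (3.4) and the integrability of $\rho^{-2-\delta}$, they form a Cauchy sequence in $\mathcal H$. Its limit $\varphi\cos t$ lies in $\ker B_0$.

*The cokernel.* The operator $T$ acts as $d:=\partial_t+\tan t$ on $S_+$ and as $d^*=-\partial_t+\tan t$ on $S_-$. We have $d^*d=-\partial_t^2-1$. Let $c_n$, $n\ge1$, be the normalised Dirichlet eigenfunctions of $I$. For $n\ge2$ put
$$
\mu_n=\sqrt{n^2-1},\qquad s_n=\mu_n^{-1}dc_n .
$$
Then $s_n\in H_0^1(I)$ and $d^*s_n=\mu_nc_n$. The $s_n$ are orthonormal. They are also complete in $L^2(I)$: a function orthogonal to all of them solves $d^*f=0$, and $\sec t\notin L^2(I)$.

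Let $w$ be orthogonal to the range of $B_0$. Expand
$$
w_+=\sum_{n\ge2}s_nw_n^+,\qquad w_-=\sum_{n\ge1}c_nw_n^- .
$$
For $n\ge2$ and $\varphi\in C_0^\infty(\Sigma;\mathbb C^2)$, testing with $c_n\varphi_++s_n\varphi_-$ gives
$$
\langle w_n^++w_n^-,(\mu_n+\mathcal D_0)\varphi\rangle=0 .
$$
Since $\Sigma$ is complete, $i\mathcal D_0$ is essentially self-adjoint [LM, §II.5]. Hence $w_n^\pm=0$ for $n\ge2$. Testing with $c_1\varphi_+$ shows that $w_1^-\in\mathcal K_-$. $\square$

### 3.4. Lower bound on the number of eigenvalues

Put $Z:=\ker B_1$ and $Z_0:=\{v\in Z:v_-=0\}$.

**Proposition 3.6.** $2\mathcal N\ge\iota_\epsilon-\dim Z_0$.

*Proof.* Write $Q$ in terms of $v=J^{1/2}\psi$. By (3.1) and (3.5), it extends continuously to $\mathcal H$, and
$$
Q[v]=-2\|v_-\sec t\|^2\qquad\text{for }v\in Z .\tag{3.7}
$$
So $Q$ is negative definite on any complement of $Z_0$ in $Z$. By density, it is negative definite on a subspace of $C_0^\infty(\Omega;\mathbb C^2)$ of the same dimension. The operator $H_A\oplus H_A$ has $2\mathcal N$ eigenvalues below $1$. The claim now follows from Proposition 3.5. $\square$

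## 4. Dupin cyclides

Near a non-umbilic point, let $e_1,e_2$ be principal directions and let $\partial_i$ be the derivative along $e_i$. A surface is called *Dupin* if
$$
\partial_1k_1=\partial_2k_2=0
$$
at all non-umbilic points. Tori of revolution are Dupin, and the property is preserved by Möbius transformations. The following lemma is proved in Appendix B.

**Lemma 4.1.** *Let $S\subset\mathbb R^3$ be a smooth, connected, non-compact Dupin surface, closed as a subset, whose curvatures tend to zero at infinity. Then $S$ is a plane or a parabolic ring cyclide.*

### 4.1. Absence of bound states

**Proposition 4.2.** *If $(\Sigma,A)$ is exceptional, then $H_A\ge1$.*

*Proof.* For the plane this is immediate from (2.1).

Let $S$ be a parabolic ring cyclide, obtained from a torus with radii $b<c$, and let $A$ be half-integer. The metric $(k_1-k_2)^2g_S$ is invariant under Möbius transformations. In the angular coordinates of the torus it equals
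$$
\frac{c^2\,d\vartheta^2}{(c+b\cos\vartheta)^2}+\frac{c^2}{b^2}\,d\phi^2 .
$$
This is the metric of a flat rectangular torus $\mathbb T$ with periods
$$
L_1=\frac{2\pi c}{\sqrt{c^2-b^2}},\qquad L_2=\frac{2\pi c}{b}.
$$
The Dirichlet integral is conformally invariant. Hence, for $u\in C_0^\infty(S)$,
$$
q_S[u]=\int_{\mathbb T}\big(|\nabla_Au|^2-\tfrac14|u|^2\big).
$$
Here $A$ is gauge equivalent to the constant form with flux $\frac12$ along both periods. By Fourier expansion, the lowest eigenvalue of the magnetic Laplacian on $\mathbb T$ is
$$
\frac{\pi^2}{L_1^2}+\frac{\pi^2}{L_2^2}=\frac{c^2-b^2}{4c^2}+\frac{b^2}{4c^2}=\frac14 .
$$
Thus $q_S\ge0$.

Now let $\Sigma$ be a parabolic ring cyclide. Each $\Sigma_t$ has no umbilics, the same lines of curvature as $\Sigma$, and principal curvatures $k_i/(1-tk_i)$. It is therefore Dupin, and by Lemma 4.1 it is again a parabolic ring cyclide. The form $A$ is half-integer on it. Hence $q_{\Sigma_t}\ge0$ for every $t$, and (2.1) gives $Q\ge0$. $\square$

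### 4.2. Rigidity

**Proposition 4.3.** *If $Z_0\ne\{0\}$, then $(\Sigma,A)$ is exceptional.*

*Proof.* Let $0\ne v\in Z_0$. Then $Tv$ takes values in $S_+$ and $\mathcal D_tv$ in $S_-$, so both vanish. Therefore $v=\varphi(x)\cos t$, where $\varphi$ is a section of $S_+$ with
$$
\mathcal D_t\varphi=0\qquad\text{for all }t\in I .
$$
In particular $\mathcal D_0\varphi=0$. So $\varphi$ is a holomorphic section of a line bundle (see Appendix A), and its zeros are isolated.

On $S_+$ we have $\sigma\cdot e_2=\eta_2\,\sigma\cdot e_1$ with $\eta_2=\pm i$. Put $\eta_1=1$. At a non-umbilic point, (3.2) turns the equation into
$$
\sum_{i=1}^2\frac{\eta_i}{1-tk_i}\Big[\widetilde\nabla_{e_i}\varphi+\frac t2\Big(\frac{\partial_ik_1}{1-tk_1}+\frac{\partial_ik_2}{1-tk_2}\Big)\varphi\Big]=0 .\tag{4.1}
$$
The left-hand side is rational in $t$, so it vanishes identically.

If $k_1\ne0$, only the term containing $\partial_1k_1$ can have a double pole at $t=1/k_1$. If $k_1=0$, only that term can be unbounded as $t\to\infty$. In either case $(\partial_1k_1)\varphi=0$. Likewise $(\partial_2k_2)\varphi=0$. Since the zeros of $\varphi$ are isolated, $\Sigma$ is Dupin. By Lemma 4.1, it is a plane or a parabolic ring cyclide.

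It remains to identify $A$ in the second case, where there are no umbilics. Multiply (4.1) by $J$ and compare powers of $t$:
$$
\widetilde\nabla_{e_1}\varphi+\eta_2\widetilde\nabla_{e_2}\varphi=0,\qquad
k_2\widetilde\nabla_{e_1}\varphi+\eta_2k_1\widetilde\nabla_{e_2}\varphi=\tfrac12(\partial_1k_2+\eta_2\partial_2k_1)\varphi .
$$
As $k_1\neq k_2$, these equations can be solved for $\widetilde\nabla\varphi$. They give
$$
\widetilde\nabla\varphi=\beta\varphi,\tag{4.2}
$$
where the complex $1$-form $\beta$ depends only on $\Sigma$ and not on $A$. In particular, $\varphi$ has no zeros.

Let $A'$ be a half-integer form on $\Sigma$. For it we have $\mathcal N=0$ by Proposition 4.2. Also $\iota_\pm=1$, because $\ell=1$, $\lambda_1=1$ and $\Phi_1=0$. By Proposition 3.6, the space $Z_0$ belonging to $A'$ is non-trivial. Let $\varphi'$ be the corresponding section.

Both $\varphi$ and $\varphi'$ satisfy (4.2), with their respective connections. Hence the nowhere vanishing function $u=\varphi/\varphi'$ solves
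$$
du+i(A-A')u=0 .
$$
Since $u$ is single-valued, all fluxes of $A-A'$ are integers. So $A$ is half-integer. $\square$

### 4.3. Proofs of Theorems 1.3 and 1.4 and of Proposition 1.6

*Proof of Theorem 1.4.* Suppose that $(\Sigma,A)$ is not exceptional. Propositions 3.6 and 4.3 give $2\mathcal N\ge\iota_\epsilon$. Complex conjugation shows that $H_A$ and $H_{-A}$ have the same eigenvalues, and $(\Sigma,-A)$ is not exceptional either. Replacing $A$ by $-A$ exchanges $\iota_+$ and $\iota_-$. This proves the first bound.

For the second bound, suppose first that $\operatorname{dist}(\Phi_j,\mathbb Z)<(1-\lambda_j)/2$ for some $j$. Then $\lambda_j<1$ and
$$
4\operatorname{dist}(\Phi_j,\mathbb Z)^2<(1-\lambda_j)^2<1-\lambda_j^2 ,
$$
so $\mathcal N=\infty$ by Proposition 1.5.

Otherwise, the fractional part $\alpha_j$ of each $\Phi_j$ satisfies
$$
\frac{1+\lambda_j}{2}+\alpha_j\ge1,\qquad\frac{1+\lambda_j}{2}-\alpha_j\ge0 .
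$$
The integer part of $\Phi_j$ cancels in $\iota_++\iota_-$, so each end contributes at least $1$ to this sum. Hence $4\mathcal N\ge\iota_++\iota_-\ge\ell$. $\square$

*Proof of Theorem 1.3.* In the exceptional cases, Proposition 4.2 and Theorem 1.2 give $\sigma(H_A)=[1,\infty)$. In all other cases $\mathcal N\ge\ell/4>0$ by Theorem 1.4. $\square$

*Proof of Proposition 1.6.* The proof of Proposition 4.3 provides a nowhere vanishing $v\in Z_0$. By (3.7), $Q[v]=0$. So $Q-W$ is negative on $v$, and by density on a compactly supported function. The same then holds for one of its two components. Since $W$ does not change the essential spectrum, the claim follows. $\square$

## Appendix A. Harmonic spinors on $\Sigma$

We prove Lemma 3.4, using the standard description of harmonic spinors on a surface [H]. For one of the two complex structures determined by the metric, $S_+$ is a square root $\Theta$ of the canonical bundle. Let $\mathcal L$ be the flat line bundle defined by $A$. Then:

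- the solutions of $\mathcal D_0\varphi=0$ in $S_+$ are the holomorphic sections of $\Theta\otimes\mathcal L$;
- the solutions in $S_-$ are the complex conjugates of the holomorphic sections of $\Theta\otimes\mathcal L^{-1}$.

*Compactification.* On $E_j$ use the coordinate $\xi=r^{-1/\lambda_j}e^{\pm is/\lambda_j}$. By (1.1), the metric equals $\lambda_j^2|\xi|^{-2-2\lambda_j}\tilde g$. Here $\tilde g-|d\xi|^2=O(|\xi|^{\lambda_j\delta})$, with first derivatives $O(|\xi|^{\lambda_j\delta-1})$. Thus $\tilde g$ is Hölder continuous at $0$.

By the Korn–Lichtenstein theorem, there is an isothermal coordinate $z$ which is a $C^1$ diffeomorphism near $0$. So $\Sigma$ is a compact Riemann surface $\overline\Sigma$ with points $p_1,\dots,p_\ell$ removed. Near $p_j$ the metric is comparable to $|z|^{-2-2\lambda_j}|dz|^2$, and $|(dz)^{1/2}|$ is comparable to $|z|^{(1+\lambda_j)/2}$.

*Extension of $\Theta$.* We claim that $(dz)^{1/2}$ is a single-valued section of $\Theta$ near $p_j$. This property is invariant under regular homotopies of the end. By (1.1), the far part of the end can be deformed to the cone over $\gamma_j$. The simple curve $\gamma_j$ can then be deformed to a great circle, which makes the end planar. On a plane with coordinate $1/z$, the constant sections of $S_+$ are multiples of $z^{-1}(dz)^{1/2}$. This proves the claim.

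Thus $\Theta$ extends to a square root of the canonical bundle of $\overline\Sigma$. Its degree is the genus minus one.

*Extension of $\mathcal L$.* Near $p_j$, multiply a multivalued parallel unit section of $\mathcal L$ by $z^{\epsilon\Phi_j}$. For a sign $\epsilon$ independent of $j$, the product is single-valued. We use it as a holomorphic frame at $p_j$. The flat connection then has a logarithmic pole with residue $\epsilon\Phi_j$. So the extended bundle has degree $-\epsilon\sum_j\Phi_j=0$.

*Counting.* Put
$$
x_j=\frac{1+\lambda_j}2+\epsilon\Phi_j,\qquad m_j=\lfloor x_j\rfloor,\qquad
\mathcal E=\Theta\otimes\mathcal L\otimes\mathcal O\Big(\sum_jm_jp_j\Big).
$$

A holomorphic section of $\Theta\otimes\mathcal L$ with coefficient $f(z)$ in these frames has length comparable to $|z|^{x_j}|f|$. It is bounded exactly when $z^{m_j}f$ is holomorphic at $0$. Hence $\mathcal K_+=H^0(\overline\Sigma,\mathcal E)$.

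A holomorphic section of $\Theta\otimes\mathcal L^{-1}$ with coefficient $f$ is square-integrable near $p_j$ exactly when
$$
\int|f|^2|z|^{-2x_j}\,d^2z<\infty .
$$
This allows precisely the Laurent terms $z^n$ with $n>x_j-1$, that is, $n\ge m_j$. Hence $\mathcal K_-$ is conjugate to $H^0(\overline\Sigma,\Theta^2\otimes\mathcal E^{-1})$.

The Riemann–Roch theorem now gives
$$
\dim\mathcal K_+-\dim\mathcal K_-=\deg\mathcal E-\deg\Theta=\sum_jm_j=\iota_\epsilon .\qquad\square
$$

## Appendix B. Complete Dupin surfaces

We prove Lemma 4.1. We use the classical local classification, due to Liouville; see [Ce, §5.4]. It states that a connected Dupin surface without umbilics is an open subset of a Möbius image $C$ of one of three surfaces:

- an embedded torus of revolution;
- a circular cylinder;
- one nappe of a circular cone, without its vertex.

If all points of $S$ are umbilic, then $S$ is a plane. Otherwise, let $U$ be a component of the non-umbilic set, and let $C\supset U$ be as above.

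A Möbius transformation divides $|k_1-k_2|$ by its conformal factor. So $|k_1-k_2|$ is positive on $C\cap\mathbb R^3$. It tends to infinity at every finite point of $\overline C\setminus C$, because such a point is the image of the vertex or of infinity.

Let $x\in S$ be a limit of points of $U$. The curvatures of $S$ are bounded near $x$, so $x\in C$. By continuity, $k_1\ne k_2$ at $x$. Hence $x\in U$, and $U=S$ by connectedness.

Thus $S$ is open and closed in the connected surface $C\cap\mathbb R^3$, and so equals it. Since $S$ is closed in $\mathbb R^3$, the set $\overline C\setminus C$ contains no finite point.

This excludes the cone, for which $\overline C\setminus C$ has two points. For the cylinder, it forces the Möbius transformation to fix infinity. Then $S$ is a circular cylinder, whose curvature does not tend to zero. So $C$ is the image of a torus. Since $S$ is not compact, $C$ passes through infinity, and $S$ is a parabolic ring cyclide. $\square$
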